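# Bootstrap Percolation with Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monotone freezing cellular automaton on a finite poset is a bootstrap percolation model with several states. With two states, the universality theorem decides in every dimension whether arbitrarily sparse random seeds fill the space. We prove that with more states no such criterion exists: for a fixed linearly ordered state set and a fixed dimension, it is undecidable whether the critical probability is zero. The same follows for two-state models with periodic rules. We also answer a question of Salo, Theyssier and Törmä about the plane. There, for a poset with a greatest element, the problems of filling the space from some and from all full-support product measures are decidable exactly when the poset has a least element.

## 1 Introduction

The qualitative behavior of bootstrap percolation can be read off its local rule, whereas for general cellular automata (CA) most questions about random initial conditions are undecidable. This paper aims to locate the border between the two situations.

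Bootstrap percolation is a monotone and freezing CA on $\{0,1\}^{\mathbb Z^d}$, started from a Bernoulli configuration of density $p$. Its critical probability $p_c$ is the threshold above which every cell almost surely becomes 1. In the plane, Bollobás, Smith and Uzzell [7] and Balister, Bollobás, Przykucki and Smith [5] showed that the action of the rule on half-planes determines whether $p_c=0$. Balister, Bollobás, Morris and Smith [2, 3, 4] extended this to all dimensions as part of their universality theorem. In particular, the property $p_c=0$ is decidable for two states. Finer information need not be computable: [4] reports that the exponents governing finite volumes are uncomputable in general.

Salo, Theyssier and Törmä [20] proved that the property becomes undecidable without monotonicity. They asked what happens if monotonicity is kept and $\{0,1\}$ is replaced by a finite poset. Is it decidable whether a planar rule fills the space from all full-support product measures, or from some? They noted that this was open even for the chain $\{0,1,2\}$. Particular three-state growth models have since been studied in [12]. For the related problem of stability under noise, Gács and Törmä [14] classified one-dimensional monotone CA on chains.

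Our main result, Theorem 5.1, is that monotonicity, freezing and a linear order together do not suffice. For the chain $\{0,\dots,337\}$ in dimension 34, it is undecidable whether $p_c=0$. Thus the classification behind the universality theorem has no effective extension to many states, nor to periodic two-state rules (Corollary 5.2).

Our second result, Theorem 4.1, answers the question of [20] for every poset. Its positive half rests on an explicit classification of planar rules. The results for posets with a greatest element are as follows.

| State set | Fills from some measure | Fills from all measures |
|---|---|---|
| with a least element | decidable in every dimension | decidable for $d=2$; undecidable on a chain for $d=34$ |
| without a least element | undecidable for $d=2$ | undecidable for $d=2$ |

Throughout, we view the automaton as a game between two players. Other links between games and CA on random environments appear in [15]. The decidability results use mean-payoff games [11] and energy games [8]. The main construction combines Hooper's immortality theorem [16] with a counter machine modeled on reset nets [9]. Its analysis uses a hierarchy of sparse sets, as in [13, 10].

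## 2 Definitions

Let $P$ be a finite poset, and order $P^{\mathbb Z^d}$ cellwise. A CA $f$ is given by a finite neighborhood $\mathcal N\ni 0$ and a local rule $F:P^{\mathcal N}\to P$, with $f(x)_z=F((x_{z+n})_{n\in\mathcal N})$. It is *freezing* if $x\le f(x)$, and *monotone* if $x\le y$ implies $f(x)\le f(y)$. All our CA have both properties, so each orbit converges to a fixed point $x^\infty$.

We assume that $P$ has a greatest element $\top$, since otherwise two maximal states persist and the problems below are trivial. We say that $f$ *trivializes* a measure $\mu$ if $x^\infty\equiv\top$ for $\mu$-almost every $x$. We study two decision problems.

- **SOME:** does $f$ trivialize some full-support product measure?
- **ALL:** does $f$ trivialize all full-support product measures?

An *obstacle* is a fixed point that differs from $\top$ on a finite nonempty set. By [20, Section 3], the answer to SOME is positive exactly when there is no obstacle.

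If $P$ has a least element $\bot$, let $\mu_p$ be the product measure giving probability $p$ to $\top$ and $1-p$ to $\bot$. Put $p_c(f)=\inf\{p: f\text{ trivializes }\mu_p\}$. Every full-support product measure dominates some $\mu_p$ with $p>0$, and every such $\mu_p$ dominates a full-support product measure. So ALL asks whether $p_c(f)=0$.

All balls are closed, and $[0,c]$ denotes the box of integer vectors between $0$ and $c$.

## 3 Monotone freezing automata as games

**Definition 3.1.** A *rule system* on $\mathbb Z^d$ consists of a finite set $V$ of *types* and finitely many translation-invariant *rules*
$$(q,z)\Leftarrow(q_1,z+a_1),\dots,(q_k,z+a_k),$$
at least one for each type. The positions on the right are the *premises*. A subset of $V\times\mathbb Z^d$ is *closed* if it contains the conclusion of a rule whenever it contains all its premises.

A rule system defines a game with a token on $V\times\mathbb Z^d$. In each move, Attacker (he) chooses a rule for the current position, and Defender (she) moves the token to one of its premises. Given a set $Y\subset\mathbb Z^d$ of *seeds*, Attacker wins if the token visits a seed or if he chooses a rule without premises. He can force a win exactly from the least closed set containing $V\times Y$. From outside any closed set, Defender can stay outside it.

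Suppose that $P$ has a least element. The system $\Gamma_f$ has types $P\setminus\{\bot\}$. For each pattern $w\in P^{\mathcal N}$ and each type $q\le F(w)$, it has a rule for $(q,z)$ whose premises are the $(w_n,z+n)$ with $w_n\neq\bot$.

**Lemma 3.2.** *Let $x\in\{\bot,\top\}^{\mathbb Z^d}$, and take its $\top$-cells as seeds. Attacker wins $\Gamma_f$ from $(q,z)$ if and only if $x^\infty_z\ge q$.*

*Proof.* If $f^t(x)_z\ge q$ with $t>0$, Attacker plays the rule given by the pattern of $f^{t-1}(x)$ around $z$, and wins by induction on $t$. Conversely, $\{(q,z):x^\infty_z\ge q\}$ contains every type at the seeds. It is closed because $x^\infty$ is a fixed point of a monotone map. ∎

**Theorem 3.3.** *SOME is decidable for posets with a least element, uniformly in $P$ and $d$.*

*Proof.* There is an obstacle exactly when Defender can, from some position, keep the token in a finite set forever. Indeed, given an obstacle $y$, let $x$ be $\bot$ where $y\ne\top$, and $\top$ elsewhere. Then $x^\infty\le y$, and Lemma 3.2 gives her such a strategy. Conversely, if she can stay in a finite set, let $x$ be $\bot$ on it and $\top$ elsewhere. Then $x^\infty$ is an obstacle.

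Give a move with displacement $a$ the weight $(a,-a)\in\mathbb Z^{2d}$, and send rules without premises to a loop of negative weight. Defender can keep the token bounded exactly when she can keep all running sums of weights bounded below. This is the unknown initial credit problem for generalized energy games, which is decidable [8]. ∎

## 4 Trivialization in the plane

**Theorem 4.1.** *Let $d=2$. If $P$ has a least element, then SOME and ALL are decidable, uniformly in $P$. For every $P$ without a least element, both are undecidable.*

We first classify planar rule systems. A *trap* is a nonempty set $W\subset V$ such that every rule for a type in $W$ has a premise with type in $W$. The *$W$-game* is obtained by deleting all other types and premises.

A *positional strategy* selects a rule for each type (for Attacker) or a premise for each rule (for Defender). Its *cycles* are the displacements of the nonempty consistent plays that return to their initial type. Every play decomposes into simple cycles and at most $|W|$ further moves.

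Fix a unit vector $u$. Positional determinacy of mean-payoff games [11] splits $W$ into two parts, $W_u^+$ and $W_u^-$. Defender has a positional strategy that keeps the play in $W_u^+$ and whose cycles there satisfy $\langle c,u\rangle\ge0$. Attacker has one that keeps the play in $W_u^-$ and whose cycles there satisfy $\langle c,u\rangle<0$. In particular, $W_u^+$ is empty or a trap.

**Definition 4.2.** The direction $u$ is *$W$-stable* if $W_u^-=\emptyset$. The trap $W$ is *subcritical* if every open semicircle meets the interior of the set $S(W)$ of $W$-stable directions.

For a positional strategy $\sigma$ of Defender, let $S(\sigma)$ be the set of $u$ with $\langle c,u\rangle\ge0$ for all cycles of $\sigma$. It is a finite intersection of rational closed semicircles, and $S(W)=\bigcup_\sigma S(\sigma)$. Hence subcriticality is decidable.

On a chain these notions have a direct meaning. A trap of $\Gamma_f$ is the set of states above a quiescent state $a\neq\top$. A direction is stable for it when the corresponding half-plane of $\top$, placed in a background of $a$, affects only cells within bounded distance.

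**Theorem 4.3.** *Consider a rule system on $\mathbb Z^2$ with independent seeds of density $p$. Attacker almost surely wins from every position, for every $p>0$, if and only if no trap is subcritical.*

*Proof.* Let $r\geq 1$ bound the length of a move, and write $B(n)$ for the Euclidean ball of radius $n$ about the origin.

Suppose that $W$ is subcritical. The interiors of the sets $S(\sigma)$ are dense in the interior of $S(W)$. By compactness, there are finitely many directions $u_i$, each interior to some $S(\sigma_i)$, that meet every open semicircle. For some $\delta>0$, every cycle of $\sigma_i$ satisfies $\langle c,u_i\rangle\ge\delta|c|$. So for large $R$, a play of $\sigma_i$ from the origin that reaches distance $R$ first does so in
$$E_i=\{a: R\le|a|\le R+r,\ \langle a,u_i\rangle\ge\delta R/2\}.$$

Consider the two-state model that infects $z$ when each set $z+E_i$ contains an infected site. All directions near the $u_i$ are stable for it. By [5], a two-state model with an arc of stable directions in every open semicircle has $p_c>0$. Start this model from the sites within distance $R+r$ of a seed. By [19], this finitely dependent set is dominated by a Bernoulli set whose density tends to zero with $p$. So for small $p$ some sites are never infected.

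At such a site $z$, some $z+E_i$ consists of such sites. Defender plays $\sigma_i$ until the token is at distance at least $R$ from $z$, and then repeats the procedure. She never meets a seed.

Now suppose that no trap is subcritical, and fix $p>0$. An event depending on $n$ is *overwhelmingly likely* if it fails with probability $O(n^{-K})$ for every $K$. We prove the following for every trap $W$, by induction on $|W|$.

$(*)$ It is overwhelmingly likely that Attacker wins the $W$-game from the origin, with any type, without leaving $B(n)$.

This suffices. The union of all traps is empty or a trap, and from a type outside it Attacker wins within $|V|$ moves.

Choose a unit vector $e$ such that the semicircle $\{u:\langle u,e\rangle>0\}$ misses the interior of $S(W)$. Only finitely many of its points are $W$-stable.

**Claim 4.4.** *There are $\delta,\theta\in(0,1/2)$ such that it is overwhelmingly likely that the origin is **$n$-good**. This means that for every type and every unit vector $u$ with $\langle u,e\rangle\ge-\theta$, Attacker can either win or reach a site $a$ with $\langle a,u\rangle\le-\delta n$, without leaving $B(n)$.*

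*Proof.* Progress in one direction implies progress in nearby directions. By compactness, it is therefore enough to treat one $u$ with $\langle u,e\rangle\ge0$.

Approximate $u$ by unstable directions different from $\pm u$. Infinitely many of them share a nonempty set $W^-$ and a positional strategy $\tau$ of Attacker on it. Let $u'$ be one of these directions. The cycles of $\tau$ satisfy $\langle c,u\rangle\le0$ and $\langle c,u'\rangle<0$.

The set $W\setminus W^-$ is empty or a smaller trap. By induction, it is overwhelmingly likely that Attacker can either win or enter $W^-$ at some site $z_0\in B(\sqrt n+r)$. From there he plays $\tau$ for $\lfloor n/2r\rfloor$ moves.

Let $\varphi(q)$ be the largest value of $\langle a,u\rangle$ over displacements $a$ of plays of $\tau$ from $q$. It is finite, and $\psi=\langle z,u\rangle+\varphi(q)$ never increases along a play. Meanwhile $\langle z,u'\rangle$ decreases linearly. So the token visits each of the strips
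$$-(j+1)r\le\langle z-z_0,u'\rangle<-jr,\qquad 1\le j\le m,$$
where $m$ is of order $n$. Let $i_j$ be the integer part of the total decrease of $\psi$ at the first visit to strip $j$. The sequence $(i_j)$ is nondecreasing. Given $z_0$ and $i_j$, that visit occurs in a known set of boundedly many sites of strip $j$.

For a fixed sequence, these sets are disjoint. The probability that none of them consists entirely of seeds is therefore at most $e^{-cm}$, with $c>0$. For small $\gamma>0$, fewer than $e^{cm/2}$ nondecreasing sequences have $i_m\le\gamma m$. Take a union bound over these sequences and over $z_0$. It is overwhelmingly likely that every play avoiding the seeds lowers $\psi$ by at least $\gamma m$. ∎

Let $D_s$ be the disc with center $se$ and radius $\theta s$, and put $\eta=\delta\theta/2$. Call a site *regular on* an interval if, for every $s$ in the interval, all sites within distance $2s$ of it are $\lfloor\eta s\rfloor$-good. Regularity on $[s_0,\infty)$ is overwhelmingly likely as $s_0\to\infty$.

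Suppose that $s_0$ is large and the origin is regular on $[s_0,s_1]$. We show that from any site $z\in D_{s_1}$, Attacker can win or reach $B(2s_0)$ without leaving $B(3s_1)$. Let $s$ be minimal with $z\in D_s$, and assume $s>s_0$. By minimality, the outer normal $u$ of $D_s$ at $z$ satisfies $\langle u,e\rangle\ge-\theta$. With $k=\lfloor\eta s\rfloor$, Attacker wins or forces a displacement $a$ with $|a|\le k$ and $\langle a,u\rangle\le-\delta k$. Then
$$|z+a-se|^2\le\theta^2s^2-2\theta s\delta k+k^2\le(\theta s-\delta k/2)^2,$$
so $z+a\in D_{s-\delta k/4}$. Iterating proves the assertion.

Fix a large $s_0$. Call $z$ a *nucleus* if $z+B(2s_0)$ consists of seeds and $z$ is regular on $[s_0,\sqrt n]$. This event depends only on $z+B(3\sqrt n)$. By Harris's inequality, its probability is bounded below independently of $n$.

Choose order $\sqrt n$ sites, more than $6\sqrt n$ apart, within distance 1 of the segment $\{-te:n\le t\le2n\}$. It is overwhelmingly likely that one of them is a nucleus and that all are regular on $[\sqrt n,2n]$. For that nucleus $z$, the origin lies in $z+D_t$ for some $t\in[n,2n]$. So Attacker wins inside $B(9n)$, which proves $(*)$. ∎

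*Proof of Theorem 4.1.* If $P$ has a least element, apply Theorem 3.3 for SOME, and Lemma 3.2 with Theorem 4.3 for ALL.

Otherwise $P$ has two minimal elements $\alpha\ne\beta$. Sending every other state to $\top$ is a monotone map that only increases states. By composing with it, we may assume $P=\{\alpha,\beta,\top\}$. We give a monotone variant of the construction in [20, Section 4].

Consider a set of Wang tiles containing a blank tile, all of whose sides have the blank color. It is undecidable whether there is a valid tiling with a finite nonzero number of non-blank tiles [17]. Encode the non-blank tiles by distinct horizontal words $\alpha\alpha\alpha\beta\,u\,\beta$, with $u\in\{\alpha\beta,\beta\alpha\}^k$ and $k\ge3$. Distinct occurrences of such words cannot overlap.

A cell keeps its state if it lies in a codeword that has, across each non-blank side of its tile, an aligned adjacent codeword with the matching color. Otherwise it becomes $\top$. This CA is freezing and monotone, and a finite tiling gives an obstacle.

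Under any product measure, a given position holds a codeword with probability at most $2^k4^{-k}\le1/8$. So almost surely there is no infinite self-avoiding path of aligned adjacent codewords. If $x^\infty\not\equiv\top$, take a codeword of $x^\infty$ and its component under adjacency across non-blank sides. This component is almost surely finite, and padding it with blank tiles gives a valid tiling. Thus $f$ trivializes no full-support product measure if a finite tiling exists, and trivializes all of them otherwise. ∎

## 5 Undecidability on a chain

**Theorem 5.1.** *It is undecidable whether a monotone freezing CA on $\{0,\dots,337\}^{\mathbb Z^{34}}$ trivializes all full-support product measures.*

The result extends to higher dimensions and longer chains by adding unused coordinates and states.

**Corollary 5.2.** *It is undecidable whether a $\mathbb Z^{34}$-invariant two-state bootstrap percolation model on $\mathbb Z^{34}\times\{1,\dots,337\}$ has $p_c=0$.*

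*Proof.* Use the rules of $\Gamma_f$ as infection rules. A random set of vertices of density $p$ lies between two seed configurations, of densities $p^{337}$ and at most $337p$. Apply Lemma 3.2. ∎

The construction sets up a race between the rarity of a droplet and the distance it spreads. Six dimensions are *vertical*. A droplet grows horizontally in *rounds*, each costing a bounded amount of vertical thickness, so $O(j^6)$ cells pay for $j$ rounds.

In each round the droplet runs a counter machine that tries to follow an infinite orbit of a piecewise affine system. If such an orbit exists, a round turns width $B$ into $B^{5/4}$. The growth is then doubly exponential in $j$, which outweighs the probability $p^{O(j^6)}$. If no such orbit exists, a round multiplies the width by at most a constant, which is too slow.

The difficulty is that this last bound concerns an isolated droplet. A random configuration contains droplets of all sizes, and these could help the machine along. Each step of the machine therefore gives Defender a sideways move, with which she can dodge smaller droplets. If these moves simply accumulated, the machine could run only for linear time. So we add *engines* that let Attacker undo them at a price.

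We need three lemmas. Let $\Delta$ be the simplex of nonnegative vectors in $\mathbb R^5$ with sum 1.

**Lemma 5.3.** *Given rational polytopes $\Pi_1,\Pi_2\subset\Delta\times\Delta$, it is undecidable whether they have an infinite orbit, that is, a sequence $(\omega_t)_{t\geq 0}$ with $(\omega_t,\omega_{t+1})\in\Pi_1\cup\Pi_2$ for all $t$.*

*Proof.* We use the following form of Hooper's theorem [16], obtained by writing the two halves of a Turing machine tape as Cantor expansions [6, 18]. Given closed rational rectangles $X_1,\dots,X_n\subset[0,1]^2$, with $n\geq2$, and rational affine maps $\phi_i:X_i\to[0,1]^2$, it is undecidable whether some point admits an infinite sequence of applications of these maps.

Put $c_i=(i/n,i^2/n^2)$. Let $\Pi_1$ be the convex hull of the pairs $((a,c_i),(\phi_i(a),c_1))$ with $a\in X_i$. Let $\Pi_2$ be the convex hull of the pairs $((a,c_i),(a,c_{i+1}))$ with $a\in[0,1]^2$ and $i<n$. An infinite orbit of the maps clearly gives one of the polytopes.

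Conversely, $\Pi_2$ increases the third coordinate by $1/n$, so an infinite orbit uses $\Pi_1$ infinitely often. After its first use, the second component is $c_1$. Each $c_i$ is an extreme point of the convex hull of $c_1,\dots,c_n$. So from then on every step is one of the listed pairs, and we obtain an infinite orbit of the maps. Finally, embed $[0,1]^4$ affinely in $\Delta$. ∎

**Lemma 5.4 (clusters).** *For positive integers $M,\lambda$ there is $K$ with the following property. Let $S$ be a subset of a metric space with at most $M$ points in every ball of radius $K\rho$. Then there are centers $c\in S$ and radii $\rho_c$, positive integer multiples of $\rho$ with $\lambda\rho_c\le K\rho$, such that:*

- *the balls $B(c,\lambda\rho_c)$ are pairwise disjoint;*
- *each $B(s,\rho)$ with $s\in S$ lies in some $B(c,\rho_c)$.*

*Proof.* Put $\theta=4M\lambda$ and $K=M\theta^M$. A *$j$-class* is a component of the graph on $S$ joining points at distance at most $\theta^j\rho$. Each $M$-class has at most $M$ points. So for some $j<M$, its $j$-classes coincide with its $(j+1)$-classes. Choose a center in each of them, with $\rho_c=M\theta^j\rho$. That class has diameter at most $\rho_c-\rho$, and its distance from the rest of $S$ exceeds $\theta^{j+1}\rho=4\lambda\rho_c$. ∎

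**Lemma 5.5 (lanes).** *Let $a,J,M$ be positive integers with $J^a>M$, and let $m_k,n_k$ be positive integers with*
$$m_{k+1}\ge20Jm_k,\qquad \frac{m_{k+1}}{n_{k+1}}\le\frac1{40J}\cdot\frac{m_k}{n_k}.$$
*Call $[en_k,(e+1)n_k]$ the **epoch** $e$ of rank $k$. At the start of each epoch, an adversary announces at most $M$ **threats** in $\mathbb R^{2a}$. Using only the announcements made so far, one can draw a path $u$ from the origin, with speed at most $20Jm_0/n_0$ in the sup norm, such that for all $k$ and $e$:*

1. *during epochs $e$ and $e+1$ of rank $k$, it stays within $12Jm_k$ of $u(en_k)$;*
2. *during epoch $e+1$, it stays at distance at least $3m_k$ from the threats of epoch $e$.*

*Proof.* Split the coordinates into two blocks of size $a$. We take $u=\sum_k u_k$, with $u_k\in[0,10Jm_k]^{2a}$. During epoch $e$, block $e\bmod2$ of $u_k$ moves linearly to a point of the grid $10m_k\{0,\dots,J-1\}^a$, while the other block rests.

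The components below rank $k$ lie in a cube of side $m_k$ in total. Those above rank $k$ move by at most $m_k$ in total during two epochs of rank $k$. This gives item 1, and the speed bound follows by summation.

Let $U=\sum_{j>k}u_j(en_k)$. Choose the grid point so that its sum with the corresponding block of $U$ is at distance at least $5m_k$ from that block of every threat. This is possible because each threat excludes at most one grid point. The block rests during epoch $e+1$, when $u$ is within $2m_k$ of $U+u_k$. This gives item 2. ∎

*Proof of Theorem 5.1.* From $\Pi_1,\Pi_2$ we compute a CA $f$ that has $p_c(f)=0$ if and only if there is an infinite orbit.

**The machine.** There are twenty counters. Each of two *banks* $\beta\in\{0,1\}$ has five *mass* counters and one *bonus* counter $b_\beta$. The remaining eight are *output* counters. There are seven control states: $R_\beta$, $L_{\beta\mu}$ for $\mu\in\{1,2\}$, and $O$. A *reaction* $(\alpha,\alpha')$ replaces a counter vector $c\ge\alpha$ by $c-\alpha+\alpha'$. The transitions, which depend on a parameter $s$, are these.

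1. From $R_\beta$ one may pass to $L_{\beta\mu}$, and from $R_0$ to $O$.
2. In $L_{\beta\mu}$ there is one reaction for each vertex of $\Pi_\mu$, scaled to an integer vector $(\alpha,\alpha')$. It takes $\alpha$ from the mass counters of bank $\beta$ and adds $\alpha'$ to those of bank $1-\beta$. There is also a *bonus reaction*, which takes one from $b_\beta$ and adds one to all six counters of bank $1-\beta$.
3. A *reset* leads from $L_{\beta\mu}$ to $R_{1-\beta}$. It replaces each counter of bank $\beta$ by the minimum of its value and $s$.
4. In $O$, a reaction takes one from any mass counter of bank 0, and adds one to $b_0$ and to each output counter.

We represent a counter vector $c$ by the box $[0,c]$. The rule system $\Gamma_0$ on $\mathbb Z^{20}$ has the control states as types, and the following rules:

- $(q',\xi)\Leftarrow(q,\xi)$, for each passage from $q$ to $q'$ in item 1;
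- $(q,\xi)\Leftarrow(q,\xi-\gamma),(q,\xi-\gamma+\alpha)$, for each reaction $(\alpha,\alpha')$ of $q$ and each $\gamma\in[0,\alpha']$;
- $(R_{1-\beta},\xi)\Leftarrow(L_{\beta\mu},\xi),(R_{1-\beta},\xi-e_j)$, for each $\mu$ and each counter $j$ of bank $1-\beta$.

The parameter $s$ does not appear in these rules. It will be the width of the seed.

**Claim 5.6.** *(a) Suppose there is no infinite orbit. Then there is $C_1$ with the following property. If $Y$ is a box with side $s\ge1$ in the twelve bank coordinates, Defender can avoid $Y$ forever from every position at sup-distance more than $C_1s$ from $Y$.*

*(b) Suppose there is an infinite orbit. Let $B$ be large, put $B'=\lceil B^{5/4}\rceil$, and take $[0,Be_{b_0}]$ as the seeds. Attacker wins in $O(B^{5/3})$ moves from $(O,\xi)$ whenever the $b_0$ and output coordinates of $\xi$ lie in $[0,B']$ and the others are zero.*

*Proof.* (a) Translate so that $Y=[0,c_0]$. Start the machine with parameter $s$ from $(R_0,c_0)$ or $(R_1,c_0)$, and let $Z$ be the union of the sets $\{q\}\times[0,c]$ over reachable $(q,c)$. It contains every type on $Y$.

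The set $Z$ is closed. If both premises of a reaction rule lie in $Z$, then $0\le\xi-\gamma$ and $\xi-\gamma+\alpha\le c$ for a reachable $c$. Hence $c\ge\alpha$ and $0\le\xi\le c-\alpha+\alpha'$. In a reset rule, the first premise puts $\xi$ in a reachable box, and the second bounds its bank $\beta$ coordinates by $s$. It remains to show that the counters increase by $O(s)$ at most.

Before state $O$ we always have $b_0+b_1\le2s$. Let $\nu_t$ be the mass vector of bank $\beta$ at the $t$-th visit to a state $R_\beta$. At that moment the counters of the other bank are at most $s$. Therefore
$$U_t\le\nu_t,\qquad \nu_{t+1}\le U_t'+3s\mathbf 1$$
for some $(U_t,U_t')$ in the cone over $\Pi_1$ or the cone over $\Pi_2$. In particular, $|U_t|_1=|U_t'|_1$.

By compactness, for some $n$ there is no orbit with $n$ steps. Then for some $\delta>0$, these inequalities with $\delta$ in place of $3s$ force $|\nu_n|_1\le1$ whenever $|\nu_0|_1\le1$. Otherwise, letting $\delta\to0$ would give a sequence in which all the inequalities are equalities and $|\nu_t|_1=1$. That would be an orbit with $n$ steps.

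By scaling, $|\nu_t|_1\le\max(5s,3s/\delta)$ whenever $n$ divides $t$. So all bank counters are $O(s)$ before state $O$, and the reactions of $O$ fire $O(s)$ times.

(b) Say that $(q,c)$ has *cost* at most $n$ if Attacker wins within $n$ moves from all of $\{q\}\times[0,c]$. The pair $(R_0,Be_{b_0})$ has cost zero. A passage adds at most one to the cost. So does a reaction, by taking $\gamma=\min(\alpha',\xi)$ coordinatewise. A reset with $s=0$ adds at most $|c|_1$, since Attacker can walk the token to the origin inside the box.

Let $(\omega_t)$ be an infinite orbit. For a constant $c_1$, we construct a run with $\nu_t\ge t(B-c_1)\omega_t$. Write $t(B-c_1)(\omega_t,\omega_{t+1})$ as a nonnegative combination of the scaled vertices of the appropriate polytope. Fire each reaction as often as the integer part of its coefficient. Rounding loses at most $c_1$ in each coordinate, if $c_1$ is large enough. Then fire the bonus reaction $B$ times and reset. This gives
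$$\nu_{t+1}\ge t(B-c_1)\omega_{t+1}+(B-c_1)\mathbf 1\ge(t+1)(B-c_1)\omega_{t+1}.$$

The counters sum to at most $(5t+1)B$, so reaching $\nu_t$ costs $O(t^2B)$. At $t=2\lceil B^{1/3}\rceil$ the state is $R_0$, and some mass counter is at least $B^{4/3}/5\ge B'$. Pass to $O$ and fire $B'$ reactions. ∎

**The engines.** The *horizontal space* is $X=\mathbb Z^{12}\times\mathbb Z^8\times\mathbb Z^8$. Its factors hold the banks and two engines. Each engine has coordinates $y_1,y_2\in\mathbb Z$ and $v_1,v_2,w\in\mathbb Z^2$.

We define a rule system $\Gamma$ on $X$. It has 28 types $(q,\kappa,\pi)$, where $q$ is a control state, $\kappa\in\{1,2\}$ is the *active* engine, and $\pi\in\{1,2\}$ is the *phase*. The eight coordinates of the inactive engine serve as output counters. Together with the banks they form the vector $\xi$. Below, $y,v,w$ refer to the active engine. Attacker chooses between two kinds of move.

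- In a *step*, he chooses a rule of $\Gamma_0$ for $(q,\xi)$, and adds a vector of $\{-1,0,1\}^3$ to $(y_{3-\pi},v_{3-\pi})$. Defender chooses a premise of that rule, and adds a vector of $\{-1,0,1\}^3$ to $(y_\pi,v_\pi)$.
- In a *switch*, the phase changes, and Defender adds a vector of $\{-1,0,1\}^2$ to $w$.

Each choice of Attacker is a rule whose premises are Defender's possible answers. A *run* is a maximal, possibly empty, sequence of steps without a switch. We add one more type $\mathsf{Fin}$, with rules $(\mathsf{Fin},\zeta)\Leftarrow((O,\kappa,\pi),\zeta)$. It is never a premise.

**The automaton.** Write $\mathbb Z^{34}=X\times\mathbb Z^6$, and call the second component the *height*. Each of the 28 types *owns* twelve of the levels $1,\dots,336$, labeled by the twelve vectors $\pm e_j\in\mathbb Z^6$. A level $\ell$ with label $e$ has *offset* $o(\ell)=2^{337-\ell}e$. The type $\mathsf{Fin}$ owns level 337, with offset zero. Put $H=2^{337}$.

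A type is *present* at $(\zeta,h)$ in a configuration $x$ if $x(\zeta,h+o(\ell))\ge\ell$ for every level $\ell$ that it owns. The CA $f$ raises the cell $(\zeta,h+o(\ell))$ to at least $\ell$ whenever some rule of $\Gamma$ for the owner of $\ell$ at $\zeta$ has all its premises present at height $h$. It makes no other changes. Thus $f$ is monotone and freezing. In a fixed point, the positions present at each height form a closed set for $\Gamma$.

**Claim 5.7.** *If there is an infinite orbit, then $p_c(f)=0$.*

*Proof.* Let $Y_\kappa(B)\subset X$ be the box that is $[0,B]$ in $b_0$ and in the coordinates of engine $\kappa$, and $\{0\}$ elsewhere. Take it as the seeds, with $B$ large, and start engine $\kappa$ with all coordinates equal to $\lfloor B/2\rfloor$.

Attacker plays the strategy of Claim 5.6(b) in runs of $\lfloor B/4\rfloor$ steps. In each run he undoes the displacement of $(y,v)$ that Defender made in the previous one. He needs $O(B^{2/3})$ switches, so all coordinates of the engine stay in $[0,B]$. He therefore wins from type $\mathsf{Fin}$ on a translate of $Y_{3-\kappa}(B')$.

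Suppose now that $x^\infty=337$ on $Y_\kappa(B)\times[-T,T]^6$. Every type is then present on $Y_\kappa(B)\times[-T+H,T-H]^6$. Hence $x^\infty=337$ on a translate of $Y_{3-\kappa}(B')\times[-T+H,T-H]^6$.

Fix a large $B$ and iterate. If the $O(j^6)$ cells of $Y_1(B)\times[-jH,jH]^6$ are initially in state 337, then $x^\infty=337$ on a fixed segment of length at least $B^{(5/4)^j}$ in the $b_0$ direction. So at least $B^{(5/4)^j}/(B+1)$ disjoint translates of this seed would each fill the origin. Each occurs with probability at least $p^{O(j^6)}$. Letting $j\to\infty$ shows that $x^\infty_0=337$ almost surely. ∎

From now on, suppose that there is no infinite orbit. We first show that Defender can avoid droplets of all scales at a fixed height, losing only a constant factor in distance.

Let $r\geq1$ bound the moves of $\Gamma$ in the sup norm. Let $D$ be the metric on $X$ given by the maximum of the coordinate differences, after taking fourth roots in the $y$ coordinates and sixth roots in the $v$ coordinates of both engines. It is bounded by the sup distance. Claim 5.6(a) gives an integer $C_0$ such that, for every center $c$ and integer $\rho\geq1$:

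$(\dagger)$ If $D(\xi,c)>C_0\rho$, Defender can maintain $D(\xi,c)>\rho$ forever by her choices of premises in $\Gamma_0$.

**Claim 5.8.** *For every $M$ there are integers $C\geq2$ and $N_*$ with the following property. Let $N_0\ge N_*$ and $N_{i+1}\ge N_i^{10}$ be integers. Let $S_i\subset X$ have at most $M$ points in every $D$-ball of radius $N_i^{10}$. If a play of $\Gamma$ starts at $D$-distance more than $CN_i$ from $S_i$ for every $i$, then Defender can keep the token at $D$-distance more than $N_i$ from $S_i$, for every $i$ and forever.*

*Proof.* A first move from $\mathsf{Fin}$ does not displace the token, so we may ignore it. The active engine is then fixed. When discussing rank $i$ we write $N=N_i$, and we put $N_{-1}=0$. Define a norm
$$g(\zeta)=\max\Big(|y_1|+|y_2|,\ \frac{|\zeta^*|_\infty}{20rN^2}\Big),$$
where $\zeta^*$ consists of all coordinates except the active $y_1,y_2$. A move changes $g$ by at most 2. A $D$-ball of radius $N$ lies in the concentric $g$-ball of radius $2N^4$.

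Apply Lemma 5.4 to $S_i$ with the norm $g$, with $\lambda=2$ and $\rho=2N^4$. Its hypothesis holds when $N_*$ is large. We obtain *cores* $\{g(\cdot-c)\le\rho_c\}$ inside pairwise disjoint *zones* $\{g(\cdot-c)\le2\rho_c\}$, where $2N^4\le\rho_c\le KN^4$. Each zone lies within sup-distance $N^7$ of its center. For each $s\in S_i$, the $D$-ball of radius $N$ about $s$ lies in a core.

Defender controls $v$, $y$, $w$ and her choice of premises separately. For $v$ and $w$ she follows the integer part of a path from Lemma 5.5, with $a=1$ and $J=M+1$, translated to the current position. Its speed is at most 1.

*The coordinate $v_\pi$.* In each run she starts a new path, with time counted in steps, $m_i=N_i^7$ and $n_i=N_i^8$. The threats are the $v_\pi$ coordinates of the centers of rank $i$ within sup-distance $N^9$ of the token. There are at most $M$ of them. The token cannot come within $N^7$ of any other center in two epochs. So from time $N_i^8$ of the run onward, it is outside every zone of rank $i$.

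*The coordinate $y_\pi$.* At times of the run in $[N_{i-1}^8,N_i^8)$, if the token is in a zone of rank $i$, she moves $y_\pi$ one unit away from the center of that zone. Call such steps *attended*.

Consider an uninterrupted stay in a zone of rank $i$ that includes at most $2N^2$ switches. In each run, the stay consists of at most $N_{i-1}^8\le N/4$ unattended steps, followed by attended ones. There are at most $2\rho_c$ attended steps, because each increases the distance of $y_\pi$ from the center. They do not decrease the first term of $g(\cdot-c)$, since Attacker changes $y_{3-\pi}$ by at most one. They decrease the second term by at most $\rho_c/(10N^2)$ in total. Over the whole stay, $g(\cdot-c)$ therefore drops by at most
$$3N^2\Big(N+\frac{\rho_c}{10N^2}\Big)\le\frac{\rho_c}2.$$
We obtain two facts.

- **(A)** If the token is outside a zone, it cannot reach its core until more than $2N^2$ further switches have been made.
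- **(B)** A stay in a zone with at most $2N^2$ switches lasts at most $3N^2(N+2\rho_c)\le N^7$ moves.

*The coordinate $w$.* She uses one path for the whole play, with time counted in switches, $m_i=N_i$ and $n_i=N_i^2$. The threats of rank $i$ are the $w$ coordinates of the points of $S_i$ in the zone containing the token, if there is such a zone. There are at most $M$ of these points. During the next epoch, she avoids them in the coordinate $w$. By (A), she avoids the cores of all other points of $S_i$ during both the current epoch and the next.

It remains only to avoid, during epoch 0, the points $s\in S_i$ in the zone where the play starts. Such a point differs from the start by at most $4KN^4$ in $y$ and by at most $80rKN^6$ in $v$. If $C$ is large, the hypothesis therefore forces a $D$-distance greater than $CN$ in $w$ or in $\xi$. In the first case $s$ is avoided, because $w$ changes by at most $12JN+1$ during epoch 0. Let $S_i'$ be the set of $\xi$-projections of the remaining points. By (A) and (B), it suffices to keep $\xi$ at distance more than $N$ from $S_i'$ during the first $N^7$ moves.

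*The premises.* Apply Lemma 5.4 to the at most $M$ points of $S_i'$, with the metric $D$, with $\rho=N$ and $\lambda=C_0+1$. During the first $N_{i-1}^7$ moves, $\xi$ changes by at most $N$. So if $C$ is large, it stays outside all the resulting balls $B(c,\lambda\rho_c)$. Defender devotes the moves numbered in $[N_{i-1}^7,N_i^7)$ to rank $i$. When $\xi$ enters one of these disjoint balls, its distance from the center exceeds $\lambda\rho_c-r\ge C_0\rho_c$. She then uses $(\dagger)$ until it leaves the ball. Thus it never enters $B(c,\rho_c)$. ∎

**Claim 5.9.** *If there is no infinite orbit, then $p_c(f)>0$.*

*Proof.* Consider the following game on an initial configuration $x$. The token has a type other than $\mathsf{Fin}$ and a site $(\zeta,h)$. Defender names a level $\ell$ owned by that type. If $x(\zeta,h+o(\ell))>0$, Attacker wins. Otherwise he names a level $\ell'\ge\ell$. The type becomes the owner of $\ell'$, the height becomes $h+o(\ell)-o(\ell')$, and one move of $\Gamma$ is played.

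If $x^\infty\equiv337$, Attacker wins. He always names the level and the rule by which the inspected cell first reached at least $\ell$. The time at which the current type first becomes present at the current site then strictly decreases. So it is enough to show that Defender survives with positive probability under $\mu_p$, for small $p$.

A choice $\ell'>\ell$ is a *jump*. The jumps divide the play into *rounds* $t=0,1,\dots$, each a play of $\Gamma$ at a constant height $h_t$.

*Steering the height.* Let $u$ be a path in $\mathbb R^6$ from $h_0=0$, with Euclidean speed at most $1/6$. Put $a=u(t)-h_t$. Throughout round $t$, Defender names a level whose label $e$ satisfies $\langle e,a\rangle=|a|_\infty$. Since $|o(\ell')|\le|o(\ell)|/2$, the displacement $b$ of a jump satisfies $\langle b,a\rangle\ge|a|_\infty\ge|a|_2/3$ and $|b|_2\le H$. If $|a|_2\ge3H^2$, this gives $|a-b|_2\le|a|_2-1/6$. Hence $|u(t)-h_t|_2\le5H^2$ for all $t$. Every cell inspected in round $t$ has height within $6H^2$ of $u(t)$.

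*Scales.* Put
$$J=10^4,\qquad G=60J,\qquad Q=G^2,\qquad M=2Q,$$
so that $J^3>M$. Take $C$ and $N_*$ from Claim 5.8, and put
$$T_k=6H^2G^k,\qquad m_k=2T_k,\qquad n_k=n_0Q^k,\qquad R_k=R^{Q^k}.$$
Choose $n_0$ so that Lemma 5.5, with $a=3$, gives Euclidean speed at most $1/6$. Choose $R=\max(C^{n_0},N_*,4)$, so that $C^{n_k}\le R_k$.

*Sparse sets.* Let $\Lambda_k$ be the box about the origin with horizontal $D$-radius $R_k$ and vertical radius $T_k$. Then $|\Lambda_k|\le e^{cQ^k}$ for a constant $c$. Two sites are *$k$-separated* if their horizontal distance exceeds $4R_k$ or their vertical distance exceeds $4T_k$.

Let $A_0$ be the set of nonzero cells of $x$. Let $A_{k+1}$ consist of those $z\in A_k$ for which $z+\Lambda_{k+1}$ contains $M+1$ pairwise $k$-separated points of $A_k$. The event $z\in A_k$ depends only on cells within horizontal distance $2R_k$ and vertical distance $2T_k$ of $z$. So its probability $p_k$ satisfies
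$$p_{k+1}\le(|\Lambda_{k+1}|\,p_k)^{M+1}.$$
If $c'\ge2cQ$ and $p\le e^{-c'}$, induction gives $p_k\le e^{-c'Q^k}$. For large $c'$ we have $\sum_k|\Lambda_{k+1}|p_k<1$. So with positive probability, $A_k\cap\Lambda_{k+1}=\emptyset$ for every $k$, and $\bigcap_kA_k=\emptyset$. Fix such an $x$.

Choose a maximal $k$-separated subset of $A_k\setminus A_{k+1}$, and call its points *droplets of rank $k$*. Every nonzero cell is within horizontal distance $4R_k$ and vertical distance $4T_k$ of a droplet of some rank $k$. A box of horizontal radius $R_{k+1}/2$ and vertical radius $T_{k+1}/2$ contains at most $M$ droplets of rank $k$.

*The strategy.* Defender starts at the origin and obtains $u$ from Lemma 5.5, with time counted in rounds. At the start of epoch $e$ of rank $k$, she sorts the droplets of rank $k$ into three classes.

- A droplet is *remote* if its height differs from $u(en_k)$ by more than $T_{k+1}/2=30JT_k$.
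- A droplet that is not remote is a *threat* if its horizontal distance from the token is at most $R_k^{31}$. There are at most $M$ threats, and their heights are announced.
- The horizontal projections of the remaining droplets form a set $F_{k,e}$.

There are no threats in epoch 0, and we put $F_{k,-1}=F_{k,0}$. Each $F_{k,e}$ has at most $M$ points in every $D$-ball of radius $R_{k+1}/2$.

At the start of round $t=en_k+\tau$, where $0\le\tau<n_k$, she maintains for every $k$ the inequalities
$$D(\zeta,F_{k,e-1})>C^{n_k-\tau}\cdot4R_k,\qquad D(\zeta,F_{k,e})>C^{n_k-\tau}R_k^{30}.$$
To do so, she plays the round by Claim 5.8 with
$$S_{2k}=F_{k,e-1},\quad N_{2k}=C^{n_k-\tau-1}\cdot4R_k,\qquad S_{2k+1}=F_{k,e},\quad N_{2k+1}=C^{n_k-\tau-1}R_k^{30}.$$
Its hypotheses hold because $R_k\le N_{2k}\le R_k^3$, $R_k^{30}\le N_{2k+1}\le R_k^{31}$ and $R_k^{310}\le R_{k+1}/2$.

A jump does not change $\zeta$, so the inequalities propagate within an epoch. At the start of an epoch, the second holds by the definition of threats. The first holds because the previous epoch ended at distance more than $R_k^{30}\ge4R_kC^{n_k}$ from $F_{k,e-1}$. In epoch 0 it follows from the second.

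Finally, consider any droplet of rank $k$ during epoch $e$, and its class in epoch $\max(e-1,0)$. If it was remote or a threat, Lemma 5.5 keeps its height at distance at least $6T_k$ from $u(t)$. Every inspected cell is then at vertical distance at least $5T_k$ from it. Otherwise its projection lies in $F_{k,e-1}$, and the token stays at horizontal distance more than $4R_k$ from it. So no nonzero cell is ever inspected, and Defender survives. ∎

The theorem follows from Lemma 5.3 and Claims 5.7 and 5.9. ∎

## 6 Future directions

We made no attempt to minimize the dimension or the number of states in Theorem 5.1. Both leave a gap with the decidable cases.

**Question 6.1.** Is ALL decidable for chains in dimension three?

**Question 6.2.** Is ALL decidable for the chain $\{0,1,2\}$ in every dimension?

Our reduction shows that ALL is $\Pi^0_1$-hard on a fixed chain. It belongs to $\Pi^0_2$, since it says that for all rational $p,\varepsilon>0$ there is a time at which the origin is in state $\top$ with probability greater than $1-\varepsilon$.

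**Question 6.3.** Is ALL $\Pi^0_2$-complete for some chain in some dimension?
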